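# SU(N) Hubbard chains at 1/N filling: proof of a metallic phase for N ≥ 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the repulsive SU(N) Hubbard chain with a convergent renormalization group (RG). For every $N\ge3$ we prove that the charge gap at one particle per site vanishes on an interval $0<U<U_0(N)$. The critical interaction of the Mott transition is therefore strictly positive. This conclusion had rested on bosonization and numerical extrapolation, and had been disputed. The proof covers all $N\ge2$ and all densities other than half filling. It also shows that the single-particle Green function diverges at the Fermi point with an anomalous exponent, which we compute to leading order. The central step uses infinitesimal momentum shifts to show that density-density interactions form a manifold of exact RG fixed points.

## I. Introduction

The SU(N) Hubbard model is realized by alkaline-earth atoms in optical lattices [1]. A basic question for these systems is how much repulsion a chain with one atom per site needs to become a Mott insulator. For $N=2$ the Bethe ansatz gives $U_c=0$ [2]. For $N\ge3$ no exact solution is known, and the answers have conflicted.

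Assaraf *et al.* [3] observed that the umklapp term involves $2N$ fermions and is irrelevant at $U=0$. Their Monte Carlo data gave $U_c\approx2.2t$ and $2.8t$ for $N=3$ and $4$. Density matrix renormalization group (DMRG) studies [4,5] instead reported a gap at arbitrarily weak repulsion. Manmana *et al.* [6] obtained $U_c\approx1.5t$ and $2t$ from a minimum of the fidelity susceptibility. More recent DMRG work by Nataf [7] gives $1.9t$, $2.2t$ and $2.8t$ for $N=3,4,6$.

None of these arguments is a proof. An extrapolation cannot distinguish a zero gap from an exponentially small one. Power counting applies only if the marginal couplings stay small at all scales, which no finite order of perturbation theory guarantees. Such control has been achieved for spinless fermions [8,9], for $N=2$ away from half filling [10,11], and for many channels with density-density interactions [12]. These theorems do not cover $1/N$ filling of the SU(N) chain. On the insulating side, Grover [13] recently proved a gap for the half-filled SU(2) model at large $U$.

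We have three aims. First, we prove $U_c>0$ for every $N\ge3$. Second, we characterize the metal by its single-particle exponent. Third, we give a short proof that the beta function of density-density interactions vanishes. That property is known in asymptotic form [8,9,12], and our proof makes the present argument self-contained.

Several tools come from earlier work. We use the multiscale framework of Refs. [8,14], in a Banach-space form close to Ref. [15]. Ward identities were used to control the beta function in Ref. [9], and our shift generators are redundant operators in Wegner's sense [16]. The treatment of backscattering by comparison with a more symmetric model follows Refs. [10,11].

Section II states the result and the two estimates we quote. Section III constructs the RG map and its fixed points. Section IV follows the flow of the Hubbard chain, and Sec. V derives the Green function and the gap. Section VI summarizes, and three appendices supply the remaining calculations.

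## II. Model, Observables and Methods

### A. Model and observables

On a ring of $L$ sites, with $t=1$,

$$
H=-\sum_{x,\alpha}\big(f^\dagger_{\alpha,x}f_{\alpha,x+1}+{\rm h.c.}\big)+\frac U2\sum_x\sum_{\alpha\ne\alpha'}n_{\alpha,x}n_{\alpha',x}. \tag{1}
$$

Let $E_L(M)$ be the lowest energy with $M$ particles, and let $e(n)$ be the limiting energy per site at density $n$. The charge gap is the jump of the chemical potential,

$$
\Delta_c(n)=e'(n^+)-e'(n^-), \tag{2}
$$

and $U_c=\inf\{U>0:\Delta_c(1)>0\}$. Its finite-size version $\Delta_L(M)$ is the length of the interval of $\mu$ on which $M$ minimizes $E_L(M')-\mu M'$. When $E_L$ is convex in $M$, this equals $E_L(M+1)+E_L(M-1)-2E_L(M)$.

We also use the Green function at inverse temperature $\beta=L$ and the lowest Matsubara frequency:

$$
G_L(k)=\sum_{r,r'}\frac{|\langle r|f_{\alpha,k}|r'\rangle|^2\,(P_r+P_{r'})}{K_{r'}-K_r-i\pi/\beta}. \tag{3}
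$$

Here $K_r$ are the eigenvalues of $H-\mu M$ and $P_r$ are their Gibbs weights.

### B. Main result

**Theorem.** Let $N\ge2$ and $0<n<N$ with $n\ne N/2$. There are $U_0(N,n)>0$ and an interval $I$ around $-2\cos(\pi n/N)$ such that the following holds for $0<U<U_0$.

**(a)** $\Delta_c(n)=0$, and $\Delta_L(\lfloor nL\rfloor)\le L^{-1/3}$ for all large $L$.

**(b)** For every $\mu\in I$ there are $p_F$ and $\eta$ such that, if $k_L$ is a ring momentum closest to $p_F$, then $|G_L(k_L)|=L^{1-\eta+o(1)}$ as $L\to\infty$. With $v=\sqrt{4-\mu^2}$,

$$
\eta=\frac{(N-1)^2U^2}{8\pi^2Nv^2}\,[1+o(1)]\qquad(U\to0). \tag{4}
$$

For $N\ge3$ the density $n=1$ is allowed, so **$U_c(N)\ge U_0(N,1)>0$**.

### C. Grassmann integrals

We use fields $\psi^\pm_s(x)$ with $x\in\mathbb R^2$. The species $s=(\omega,\alpha)$ combines a branch $\omega=\pm$ with a flavor. The Gaussian measure $P_C$ has covariance

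$$\langle\psi_s^-(x)\psi_s^+(y)\rangle=\int\frac{d^2k}{(2\pi)^2}\,e^{-ik(x-y)}C_s(k).$$

Let $Q_q$ be the quadratic form $\psi^+q\,\psi^-$ with Fourier multiplier $q$, and let $e^{\Delta_\Gamma}$ denote convolution with $P_\Gamma$. Then

$$
\int P_{C+\Gamma}\,F=\int P_C\,e^{\Delta_\Gamma}F,\qquad P_C\,e^{-Q_q}\propto P_{C/(1+qC)}. \tag{5}
$$

The effective interaction is $W(\Gamma,V)=-\log(e^{\Delta_\Gamma}e^{-V})$. Field-independent constants are dropped throughout.

An even interaction $V$ has antisymmetric $m$-leg kernels $V_m(\xi_1,\dots,\xi_m)$, where $\xi$ collects position and indices. Let $\mathcal B$ be the space with norm

$$
\|V\|_\gamma=\sum_m\gamma^m\sup_{\xi_1}\int|V_m|\,e^{\sqrt{{\rm diam}(x_1,\dots,x_m)}}\,d\xi_2\cdots d\xi_m . \tag{6}
$$

A covariance has *determinant bound* $\delta$ if every $m\times m$ determinant with entries $(u_i\cdot u_j')\Gamma(\xi_i,\xi_j')$, for unit vectors $u_i,u'_j$, is at most $\delta^{2m}$ in modulus. Gram's inequality gives such a bound with $\delta^2=\max_s\int|\Gamma_s|\,d^2k/(2\pi)^2$. We quote two results.

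*Tree bound* [14,15]. The term of $W$ of order $m$ in $V$ is a sum over trees on $m$ vertices. Each tree carries one factor $\Gamma$ per line and an average of such determinants. If $\delta\le\gamma/3$ and $\int|\Gamma(x)|e^{\sqrt{|x|}}dx\le\alpha_0$, then

$$
\|W^{(m)}\|_{\gamma/3}\le(C\alpha_0/\gamma^2)^{m-1}\|V\|_\gamma^m . \tag{7}
$$

*Matsubara bound* [17]. The time-ordered covariance of free lattice fermions has determinant bound $2$, uniformly in $\beta$ and $L$. Determinant bounds add when covariances are added.

## III. The renormalization map and its fixed points

### A. One step

Let $D_\omega(k)=-ik_0+\omega k_1$. Choose a radial cutoff $0\le\chi\le1$ of Gevrey class $3/2$, equal to $1$ for $|k|\le\frac12$ and to $0$ for $|k|\ge1$. An interaction $V$ represents the measure $P_{\chi/D}\,e^{-V}$, so only fields in the *band* $|k|\le1$ matter. *Smoothing* means multiplying each leg by $\chi(k/4)$, which changes nothing on the band. Local monomials are always understood to be smoothed.

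Let $\mathcal B_0\subset\mathcal B$ consist of the interactions invariant under:

- translations and phase rotations of each branch;
- the reflection $(x_1,\omega)\to(-x_1,-\omega)$;
- the antilinear, order-reversing map $\psi^\pm(x_0,x_1)\to\psi^\mp(-x_0,x_1)$, which expresses hermiticity.

For $V\in\mathcal B_0$, the flavor-averaged two-leg kernel has the first-order Taylor polynomial

$$
q_\omega(k)=q_0-izk_0+z'\omega k_1 \tag{8}
$$

with real coefficients. Fix a large scale factor $\ell$ and put

$$\sigma=\frac{1+z'}{1+z},\qquad p=-\frac{q_0}{1+z'},\qquad k'=\ell\big(k_0,\sigma(k_1-\omega p)\big).$$

Then $D+q=(1+z)D(k')/\ell$. Using Eq. (5), we move $Q_q$ into the Gaussian measure and integrate out

$$
\Gamma_q=\frac{\chi(k)}{D+q\chi(k)}-\frac{\chi(k')}{D+q}. \tag{9}
$$

This covariance is smooth and vanishes for $|k'|\le\frac12$. The substitution

$$
\psi^\pm_s(x)=\frac{e^{\pm i\omega px_1}}{\sqrt{\ell\sigma(1+z)}}\;\psi'^{\pm}_s\Big(\frac{x_0}{\ell},\frac{x_1}{\ell\sigma}\Big) \tag{10}
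$$

restores the covariance $\chi/D$. Let $\Lambda_q$ denote this substitution followed by smoothing. The RG map is

$$
\mathcal R(V)=\Lambda_qW(\Gamma_q,V-Q_q). \tag{11}
$$

It commutes with flavor rotations. The Fermi point is recentered at each step, so no chemical potential has to be tuned.

Call $r$ a *remainder* if its two-leg kernel vanishes to first order, and its four-leg kernel vanishes, at zero momentum. Let $\|\cdot\|_+$ be the stronger norm with radius $2N\gamma$ and weight $e^{2\sqrt{\rm diam}}$. Appendix A proves the following.

**Lemma 1.** One can fix $\gamma$ and $\ell$ with these properties.

(i) For small $q$, the map $V\mapsto\Lambda_qW(\Gamma_q,V)$ is analytic near $0$ in $\mathcal B$, with uniform bounds. The part of its linear term with six or more legs has norm at most $\|V\|/8$.

(ii) On interactions invariant under translations and branch phase rotations, this map is jointly smooth in $(q,V)$, with values in the norm $\|\cdot\|_+$.

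(iii) On such interactions, $T_0=\Lambda_0e^{\Delta_{\Gamma_0}}$ multiplies mass terms by $\ell$. It fixes local quartic terms and quadratic terms with one derivative. It maps a remainder $r$ to local terms plus a remainder of norm at most $\|r\|/8$.

### B. Marginal couplings

Write $\varrho_s=\psi_s^+\psi_s^-$ and $\varrho_\omega=\sum_\alpha\varrho_{\omega\alpha}$. We need two $\mathcal R$-invariant subspaces of $\mathcal B_0$.

The subspace $\mathcal B_H$ is invariant under U(N). Its local quartic terms are, with $\lambda=(g_1,g_2,g_4)$,

$$
\mathcal L_\lambda=\int\Big[g_1\sum_{\alpha\alpha'}\psi^+_{+\alpha}\psi^+_{-\alpha'}\psi^-_{+\alpha'}\psi^-_{-\alpha}+g_2\varrho_+\varrho_-+\frac{g_4}2(\varrho_+^2+\varrho_-^2)\Big]. \tag{12}
$$

The subspace $\mathcal B_D$ is invariant under flavor permutations and under separate phase rotations of all $2N$ species. Its local quartic terms are $\mathcal L_\lambda=\frac12\sum_{s\ne s'}\lambda_{ss'}\int\varrho_s\varrho_{s'}$.

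In either subspace, $V=\mathcal L_\lambda+y$ with $y=Q_q+r$. The derivative of $\mathcal R$ at $0$ fixes $\mathcal L_\lambda$ and annihilates $Q_q$. By Lemma 1(iii), it contracts $y$ by a factor $\frac12$ once $q$ is given a small enough weight in the norm.

The implicit function theorem therefore gives a unique smooth family $V(\lambda)=\mathcal L_\lambda+y(\lambda)$, with $y(\lambda)=O(|\lambda|^2)$, such that

$$
\mathcal R(V(\lambda))=V(\lambda)+\mathcal L_{b(\lambda)}. \tag{13}
$$

This defines the beta function $b$. By uniqueness, the two families agree on their common couplings, which form the plane $g_1=0$.

### C. Density-density interactions are exact fixed points

**Proposition 2.** In $\mathcal B_D$, $b(\lambda)=0$ and $\sigma(V(\lambda))=1$ for all small $\lambda$.

The idea is that a shift of the frequency or momentum of one species scales trivially under the RG. This gives $4N$ perturbations that grow like mass terms, although only $2N$ mass terms exist. The linear relations among them are conserved, and they determine $\lambda$.

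*Proof.* Put $\varepsilon=|\lambda|$, $V=V(\lambda)$ and $V'=\mathcal R(V)=V+\mathcal L_b$. Both have the same $q$, and both are $O(\varepsilon)$ in $\|\cdot\|_+$.

Let $\mathcal O$ be the complex space of interactions invariant under translations and all $2N$ phase rotations. Let $T_V$ be the derivative of $\Lambda_qW(\Gamma_q,\cdot)$ at $V-Q_q$, acting on $\mathcal O$ with $q$ held fixed. Then $T_{V'}-T_V=O(|b|)$.

By Lemma 1(iii), $T_0$ has the isolated eigenvalue $\ell$, with eigenvectors $\mathcal N_s=\int\varrho_s$. The rest of its spectrum lies in the closed unit disk. Let $\mathcal P$ be the corresponding spectral projection of $T_V$. It commutes with $T_V$, and $T_V$ is boundedly invertible on its range. For small $\varepsilon$, $\mathcal P$ is uniformly injective on the span of the $\mathcal N_s$.

For $\nu=0,1$, let $\partial_{s,\nu}$ generate the shift $\hat\psi^\pm_s(k)\to\hat\psi^\pm_s(k+\tau e_\nu)$. With multipliers acting on species $s$ only, define

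$$
X_{s,\nu}(V)=e^{V}\big(\partial_{s,\nu}+\Delta_S+Q_{\partial_\nu D}\big)e^{-V},\qquad
S=-\frac{\partial_\nu\chi}{D}+\frac{\chi(1-\chi)\,\partial_\nu D}{D^2}. \tag{14}
$$

This is a quadratic polynomial in $V$. It lies in $\mathcal O$ because $\|V\|_+$ is finite. Appendix B proves the exact identity

$$
T_VX_{s,\nu}(V)=\ell_\nu X_{s,\nu}(V')+E_{s,\nu},\qquad T_{V'}E_{s,\nu}=0, \tag{15}
$$

where $\ell_0=\ell$ and $\ell_1=\ell\sigma$.

For a $2N\times2N$ matrix $A$, set

$$Y_s(V,A)=X_{s,1}(V)-\sum_{s'}X_{s',0}(V)A_{s's}.$$

Since $X_{s,0}(0)=-i\mathcal N_s$ and $X_{s,1}(0)=\omega_s\mathcal N_s$, there is $A={\rm diag}(i\omega_s)+O(\varepsilon)$ with $\mathcal PY(V,A)=0$. Equation (15) gives

$$T_VY(V,A)=\ell\sigma\,Y(V',A/\sigma)+E,\qquad T_{V'}E=0.$$

Both $Y$ terms are $O(\varepsilon)$, so $E$ is too. Hence $T_VE=(T_V-T_{V'})E=O(\varepsilon|b|)$, and so $\mathcal PE=O(\varepsilon|b|)$. Applying $\mathcal P$ yields

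$$
\mathcal P\big[Y(V',A/\sigma)-Y(V,A)\big]=O(\varepsilon|b|). \tag{16}
$$

We now evaluate the left side directly. On the band $\partial_{s,\nu}\mathcal L_b=0$, and $\mathcal P$ annihilates anything that vanishes on the band. The remaining term linear in $\mathcal L_b$ at $V=0$ is the tadpole $-\Delta_S\mathcal L_b$. In polar coordinates,

$$\int\frac{d^2k}{(2\pi)^2}\,S=\frac{\partial_\nu\bar D}{4\pi},\qquad \bar D=ik_0+\omega k_1,$$

because the second term of $S$ has zero angular average. Therefore

$$
\mathcal P\big[X_{s,\nu}(V')-X_{s,\nu}(V)\big]=\frac{\partial_\nu\bar D_s}{4\pi}\sum_{s'\neq s}b_{s's}\,\mathcal P\mathcal N_{s'}+O(\varepsilon|b|). \tag{17}
$$

Inserting this in Eq. (16) gives, for every $s$,

$$
\mathcal P\Big[\frac1{2\pi}\sum_{s'\ne s}b_{s's}\mathcal N_{s'}+(1-\sigma^{-1})\mathcal N_s\Big]=O\big(\varepsilon|b|+\varepsilon|\sigma-1|\big).
$$

The $\mathcal P\mathcal N_s$ are uniformly independent, so $|b|+|\sigma-1|\le C\varepsilon(|b|+|\sigma-1|)$. For small $\varepsilon$ both terms vanish. ∎

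### D. SU(N) backscattering

**Proposition 3.** In $\mathcal B_H$,

$$
b(\lambda)=-g_1^2\Big[\frac{\ln\ell}{2\pi}(N,1,0)+O(|\lambda|)\Big],\qquad \sigma(V(\lambda))=1+O(g_1^2). \tag{18}
$$

*Proof.* By Proposition 2, $b$ and $\sigma-1$ vanish on the plane $g_1=0$. Take a fixed point $V_*$ on this plane. Differentiate the fixed points of $\mathcal B_D$ at $V_*$ in the direction of the coupling $\sum_\alpha\varrho_{+\alpha}\varrho_{-\alpha}$. The tangent $Z$ satisfies $\mathcal R'(V_*)Z=Z$ and $\sigma'(V_*)Z=0$, where primes denote derivatives.

Since $V_*$ is U(N) invariant, every flavor rotation of $Z$ satisfies the same equations. These rotations have bounded norm because $\|Z\|_+$ is finite. Their average $\bar Z$ lies in $\mathcal B_H$.

In flavor space, the vertex between the two branches in Eq. (12) is $g_2-g_1\mathsf P$, where $\mathsf P$ exchanges the flavors. The average of $\sum_\alpha|\alpha\alpha\rangle\langle\alpha\alpha|$ is $(1+\mathsf P)/(N+1)$. Thus $\bar Z$ has a nonzero $g_1$ component.

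The $y$ component of $\mathcal R'(V_*)\bar Z=\bar Z$ says that $\bar Z$ is tangent to the family $V(\lambda)$ in $\mathcal B_H$. The $\lambda$ component says that $b$ has zero derivative in this direction. The same holds for $\sigma$.

So $b$ and $\sigma-1$ vanish to second order on the plane, and each is $g_1^2$ times a smooth function. The coefficient at $\lambda=0$ is computed in Appendix C. ∎

Appendix C also shows that, for $g_1=0$,

$$
z(V(\lambda))=\frac{Ng_2^2}{8\pi^2}\ln\ell+O(|\lambda|^3). \tag{19}
$$

## IV. Flow of the Hubbard chain

### A. Initial interaction

Write $\mu=-2\cos p_0$, so that $v=2\sin p_0$. Choose a compact interval $I$ on which $p_0$ avoids $0$, $\pi/2$ and $\pi$. This is possible because $0<n<N$ and $n\ne N/2$. All estimates below are uniform on $I$.

We first fix a small scale $\kappa$ and then take $U$ small. Constants $C_\kappa$ may depend on $\kappa$, while constants $C$ do not.

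Near $\omega p_0$, measure the frequency in units of $\kappa$ and the momentum in units of $\kappa/v$. The inverse lattice propagator is then $\kappa(D+c)$ with $c=O(\kappa k_1^2)$. Split the propagator as

$$\sum_\omega\frac{\chi}{\kappa(D+c\chi)}+\Gamma_{\rm UV}.$$

The covariance $\Gamma_{\rm UV}$ has no infrared singularity and decays like $e^{-{\rm const}\,|x|^{2/3}}$. The Matsubara bound and Gram's inequality give it a finite determinant bound. It can therefore be integrated out by Eq. (7), with sums over the spatial coordinate.

Rescale the remaining fields by $\sqrt{\kappa/v}$, move $Q_c$ into the interaction, and smooth. The result is

$$
V_0=Q_c+Q_{m_0}+\mathcal L_{\lambda_0}+O(C_\kappa U^2),\qquad\lambda_0=\frac Uv(1,1,1). \tag{20}
$$

Here $m_0=O(C_\kappa U)$ is the Hartree mass and $\|Q_c\|\le C\kappa$. Oscillating first-order terms vanish by the argument of the next subsection.

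We set $V_{j+1}=\mathcal R(V_j)$. The estimates of Secs. IV B and IV C form a single induction, which keeps $\|V_j\|\le\varepsilon:=C\kappa$.

### B. Umklapp terms

Each $V_j$ has the symmetries of $\mathcal B_H$, except that spatial translations and opposite phase rotations of the two branches survive only in the discrete combination

$$\psi^\pm_\omega(x)\to e^{\pm i\omega\theta_j}\psi^\pm_\omega(x+a_je_1).$$

Here $\theta_0=p_0$ and $a_0=\kappa/v$. Equation (10) gives $\theta_{j+1}=\theta_j+p(V_j)a_j$ and $a_{j+1}=a_j/(\ell\sigma_j)$. Hence $\theta_j$ converges to a limit $p_F$ close to $p_0$, with $|\theta_j-p_F|\le C\varepsilon a_j$.

The continuous group of these two transformations, modulo the discrete symmetry, is a compact torus. Averaging over it splits $V_j=V_j^0+V_j^u$ with $V^0_j\in\mathcal B_H$.

Consider a Fourier component on this torus with two or four legs. Its total momentum obeys $|K|\le16$ because of smoothing, and its branch charge is $m\in\{0,\pm2,\pm4\}$. The discrete symmetry requires $Ka_j+m\theta_j\in2\pi\mathbb Z$. For small $\kappa$ this forces $m=K=0$, since $2\theta_j$ and $4\theta_j$ stay away from $2\pi\mathbb Z$.

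Thus **$V^u_j$ contains only terms with at least six legs**. This is the step that fails for $N=2$ at one particle per site.

In particular $q(V_j)=q(V^0_j)$, so Eq. (11) applies. Moreover,

$$\mathcal R(V_j)-\mathcal R(V_j^0)=\Lambda_qe^{\Delta_{\Gamma_q}}V^u_j+O(\varepsilon\|V_j^u\|).$$

The linear term has zero average, so it too has at least six legs. Lemma 1(i) then gives $\|V^u_{j+1}\|\le\frac12\|V^u_j\|$. By Eq. (20),

$$
\|V_j^u\|\le C_\kappa U^22^{-j},\qquad V^0_{j+1}=\mathcal R(V^0_j)+O(C_\kappa U^22^{-j}). \tag{21}
$$

### C. Marginal couplings at all scales

Write $V^0_j=\mathcal L_{\lambda_j}+y_j$. The band curvature $Q_c$ is not small compared with $U$, so we first follow the flow for $J=\lceil5\ln(1/U)\rceil$ steps.

Let $\tilde r_j$ be the part of $y_j$ with at least four legs. As long as $|\lambda_j|+\|\tilde r_j\|\le2|\lambda_0|$, contraction of $y$ gives

$$\|y_j\|\le C\kappa(2/3)^j+C_\kappa U^2.$$

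The map $\mathcal R$ sends quadratic interactions to quadratic interactions. Its nonlinear output with four or more legs is therefore bounded by $C\|V^0_j\|(|\lambda_j|+\|\tilde r_j\|)$. With $\delta_j=C\kappa U(2/3)^j+C_\kappa U^2$, we obtain

$$\|\tilde r_{j+1}\|\le\tfrac12\|\tilde r_j\|+\delta_j,\qquad|\lambda_{j+1}-\lambda_j|\le C\|\tilde r_j\|+\delta_j.$$

Summing these inequalities preserves the assumed bound up to step $J$, and gives

$$
|\lambda_J-\lambda_0|\le C\kappa U+C_\kappa U^2J,\qquad\|y_J\|\le C_\kappa U^2. \tag{22}
$$

In particular $g_{1,J}\ge U/2v$.

For $j\ge J$, put $w_j=V_j^0-V(\lambda_j)$ and $e_j=U^2(3/4)^{j-J}$. From here to the end of this subsection, constants may depend on $\kappa$. While $\lambda_j=O(U)$, Eqs. (13), (18) and (21), together with $y'(\lambda)=O(|\lambda|)$, give

$$
\lambda_{j+1}=\lambda_j+b(\lambda_j)+O(\|w_j\|+e_j),\qquad
\|w_{j+1}\|\le\tfrac23\|w_j\|+O(Ug_{1,j}^2+e_j).
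$$

Assume inductively that successive values of $g_1$ have had ratios in $[0.9,1.1]$. Then $e_j=O(Ug_{1,j})$, and the second relation sums to $\|w_j\|=O(Ug_{1,j}^2+e_j)$. Consequently

$$
g_{1,j+1}=g_{1,j}-\frac{N\ln\ell}{2\pi}\,g_{1,j}^2\,[1+O(U)]+O(e_j). \tag{23}
$$

The next ratio is $1+O(U)$, so $g_1$ stays positive. Summing Eq. (23) gives $\sum_jg_{1,j}^2=O(U)$. The total change of $\lambda$ is then $O(U)$, with a constant independent of the one assumed for $\lambda_j$ once $U$ is small. This closes the induction.

It follows that $g_{1,j}\to0$ and that $V_j$ converges to a fixed point $V(\lambda_\infty)$. Equation (18) also shows that $\sum_j|\sigma_j-1|$ is finite and small.

The combination $g_2-g_1/N$ changes by $O(Ug_{1,j}^2+e_j)$ per step. Letting $\kappa\to0$ sufficiently slowly with $U$, we find

$$
g_{2,\infty}=\frac Uv\Big(1-\frac1N\Big)[1+o(1)]. \tag{24}
$$

Define $\eta=\ln(1+z_\infty)/\ln\ell$, where $z_\infty=z(V(\lambda_\infty))$. Equations (19) and (24) give Eq. (4).

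## V. Green function and charge gap

### A. The finite ring

Take $\beta=L$. The partition function and the numerator of the Green function are entire in $U$, and their Taylor coefficients are given by Wick's rule. Integrating out $\Gamma_{\rm UV}$ produces convergent series with the same coefficients. What remains is an exact finite-dimensional Grassmann integral.

To this integral we apply Eqs. (9) and (10), using the parameters $q(V_j)$ of the infinite system. At step $j$ the fields live on a torus with twisted boundary conditions. Its periods $\beta_j=\kappa L\ell^{-j}$ and $La_j$ stay comparable, because $\sum_j|\sigma_j-1|$ is bounded.

We stop at the last step $j_*$ at which both periods exceed a large constant $L_*$. This constant is chosen before $\kappa$, so that the Riemann sums in Gram's inequality obey the bound required for Eq. (7).

Unfolding the tree lines represents the torus interaction by kernels $V^\sharp_j$ on the plane. These obey the same tree formula as $V_j$, except that the determinants contain the periodized covariance $\Gamma^\sharp$. We claim that

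$$
\|V^\sharp_{j+1}-V_{j+1}\|\le C\|V_j^\sharp-V_j\|+C\varepsilon\,e^{-c_1\sqrt{\beta_j}} \tag{25}
$$

for some $c_1>0$. The first term follows from analyticity. For the second, distinguish two cases.

- If a tree has diameter larger than half the smaller period, the small factor comes from the unused half of the weight in Eq. (6); see Appendix A.
- Otherwise every entry of $\Gamma^\sharp-\Gamma$ in the determinant is $O(e^{-c_1\sqrt{\beta_j}})$. Interpolate linearly between the two determinants. The cofactors obey the same Gram bound, and their number is absorbed by the unused factor $2^{-m}$ of Appendix A.

The ultraviolet step is handled in the same way, and its error is stretched-exponentially small in $L$. Since $\beta_j\ge L_*\ell^{j_*-j}$, the sum $\sum_{j<j_*}C^{j_*-j}e^{-c_1\sqrt{\beta_j}}$ is bounded uniformly in $L$. Hence $\|V^\sharp_j\|\le C\varepsilon$ up to step $j_*$.

The last torus has bounded size, and on it $|D|\ge\pi/\beta_{j_*}$. The whole remaining covariance can therefore be integrated with Eq. (7). The resulting two-point function is $1/D+O(\varepsilon)$.

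The mode $(\pi/\beta,k_L)$ stays in $|k|\le\frac12$ at every step, because $|\theta_j-p_F|\le C\varepsilon a_j$. None of the earlier integrations acts on it. Undoing the rescalings gives

$$
|G_L(k_L)|\asymp L\prod_{j<j_*}(1+z_j)^{-1}. \tag{26}
$$

Since $z_j\to z_\infty$, this proves part (b). Since $|z_j|\le C\varepsilon$, it also gives, for large $L$ and uniformly in $\mu\in I$,

$$
|G_L(k_L)|\ge L^{3/4}. \tag{27}
$$

### B. Absence of a Mott plateau

Let $\varphi_L(\mu)=\beta^{-1}\ln{\rm Tr}\,e^{-\beta(H-\mu M)}$ with $\beta=L$. This convex function differs from $\max_M[\mu M-E_L(M)]$ by at most $N\ln2$. Cutting a bond changes the energy by a bounded amount. By almost-additivity, the maximum therefore differs from $L\max_{n'}[\mu n'-e(n')]$ by a bounded amount as well.

Suppose that $\Delta_c(n)$ or $\Delta_L(\lfloor nL\rfloor)$ equals some $\delta\ge L^{-1/3}$. Then $\varphi_L$ is within a constant of an affine function on an interval of length $\delta$. This interval lies in $I$ for small $U$ and large $L$. Indeed, the interaction changes the energy per site by $O(U)$, and the free density is continuous and strictly increasing across the band.

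By convexity, $\varphi_L'$ varies by at most $C/\delta$ on the middle half of the interval. Hence it varies by at most $1/10$ on some subinterval $[\mu-d,\mu+d]$ with $d\ge\delta^2/C$. At this $\mu$, the exponential Chebyshev inequality gives

$$
{\rm Prob}(M=m)\le\exp\big[-\beta d\big(|m-\varphi_L'(\mu)|-\tfrac1{10}\big)\big].
$$

If $m_*$ is the integer nearest to $\varphi'_L(\mu)$, then ${\rm Prob}(M\ne m_*)\le4e^{-2\beta d/5}$ for large $L$.

Every pair of states in Eq. (3) contains a state with $M\ne m_*$. If $|K_r-K_{r'}|\le d/5$, the two Gibbs weights differ by at most a factor $e^{\beta d/5}$. The numerators of all such pairs therefore sum to at most $16e^{-\beta d/5}$. The other numerators sum to at most $1$. Thus

$$
|G_L(k)|\le\frac5d+\frac{16\beta}{\pi}e^{-\beta d/5}\le CL^{2/3}.
$$

This contradicts Eq. (27) for large $L$, and proves part (a). ∎

## VI. Summary and Conclusions

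For every $N\ge3$, the SU(N) Hubbard chain at $1/N$ filling has no Mott gap at sufficiently weak repulsion. This establishes the positivity of $U_c$ proposed in Refs. [3,6,7], and excludes an incompressible phase extending down to $U=0$. The same holds at every integer density other than $N/2$. The metal has gapless single-fermion excitations, and its exponent (4) agrees at leading order with the value predicted by bosonization.

The proof gives no numerical value of $U_0$ and no uniformity in $N$. It therefore does not decide between the existing estimates of $U_c$, and it does not address the nature of the transition. Our finite-size bound concerns the plateau width, which coincides with the three-point gap used in DMRG when $E_L(M)$ is convex; we have not proved that convexity.

## Appendix A: Bounds on the renormalization map

For $|q|\ll1/\ell$, the covariance (9) is supported in $1/(4\ell)\le|k|\le1$ and bounded by $C/|k|$. Its Gram constant is thus bounded independently of $\ell$. We fix $\gamma$ so that the condition for Eq. (7) holds with a margin, also for the covariance $\chi/D$.

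The function $\Gamma_q$ and its $q$ derivatives are of Gevrey class $3/2$. They decay like $e^{-{\rm const}\,|x|^{2/3}}$, so $\alpha_0$ is finite. By Eq. (7), $W$ is jointly analytic in $(\Gamma,V)$ near $(\Gamma_0,0)$. Its linear term $e^{\Delta_\Gamma}V$ is bounded independently of $\ell$.

The operation $\Lambda_q$ multiplies an $m$-leg norm by at most $C^m\ell^{2-m/2}$. Here $C$ is independent of $\ell$ and includes both the smoothing and the passage from $\|\cdot\|_{\gamma/3}$ to $\|\cdot\|_+$. Because distances shrink by $\ell$, this estimate uses only the weight $e^{\frac12\sqrt{\rm diam}}$ of the input. For $m\ge6$ and large $\ell$, the factor is at most $C'2^{-m}/\ell$. This proves (i).

For the invariant kernels in (ii), the phase and the dilation in Eq. (10) act only on coordinate differences. Each $q$ derivative then costs a factor $Cm(1+{\rm diam})$. The unused weight and the factor $2^{-m}$ absorb any number of these factors. This proves (ii).

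For (iii), note that $\Gamma_0$ is odd, so local terms have no tadpoles and simply rescale. For a general output kernel, expand the smoothing functions in the rescaled coordinate differences. Subtracting the local part gains $\ell^{-2}$ for two legs and $\ell^{-1}$ for four legs. The new remainder therefore has norm at most $C\|r\|/\ell$. Taking $\ell$ large completes the proof.

## Appendix B: Transport of the shift generators

Fix $s$ and $\nu$, and write $\partial=\partial_{s,\nu}$. For smooth multipliers $h,S,d$ on species $s$, and $\epsilon\in\{0,1\}$, consider

$$\mathcal G=\epsilon\partial+\mathcal D_h+\Delta_S+Q_d,$$

where $\mathcal D_h$ generates $\psi^\pm\to(1+\tau h)\psi^\pm$. The Leibniz rule and Gaussian integration by parts show that conjugation preserves this form, up to constants:

$$
\begin{aligned}
e^{Q_q}\mathcal Ge^{-Q_q}:&\quad(h,S,d)\to(h-qS,\;S,\;d+\epsilon\,\partial_\nu q-2qh+q^2S),\\
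e^{\Delta_\Gamma}\mathcal Ge^{-\Delta_\Gamma}:&\quad(h,S,d)\to(h+\Gamma d,\;S+\epsilon\,\partial_\nu\Gamma+2\Gamma h+\Gamma^2d,\;d).
\end{aligned} \tag{B1}
$$

Call $\mathcal G$ *null for $C$* if, away from the pole of $C$,

$$
\epsilon\,\partial_\nu C+2hC+S+dC^2=0. \tag{B2}
$$

Substitution shows that the first conjugation turns an operator null for $C$ into one null for $C/(1+qC)$. The second turns it into one null for $C-\Gamma$.

Let $\mathcal G'$ be obtained from $\mathcal G$ by the two conjugations, with $\Gamma=\Gamma_q$, followed by the substitution (10). The definition of $T_V$ gives, on the band,

$$T_V(e^V\mathcal Ge^{-V})=e^{V'}\mathcal G'e^{-V'}.$$

This is an identity between connected kernels at each order in $V$, and the series converge.

The operator $\mathcal X$ in parentheses in Eq. (14) is null for $\chi/D$. In the region $|k'|\le\frac12$, both $S$ and $\Gamma_q$ vanish. There Eq. (B1) gives the coefficients $(0,0,\partial_\nu(D+q))$.

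Under Eq. (10), $Q_{D+q}$ becomes $Q_D$, and $\partial/\partial k_\nu$ becomes $\ell_\nu\,\partial/\partial k'_\nu$. Hence $\mathcal X'=\ell_\nu\mathcal X+\mathcal G$, where $\mathcal G$ has $\epsilon=0$, is null for $\chi/D$, and has coefficients that vanish for $|k|\le\frac12$. On the band, therefore, $E_{s,\nu}=e^{V'}\mathcal Ge^{-V'}$.

Now transport $\mathcal G$ through one more step. The rules (B1) act pointwise in $k$, so its coefficients still vanish for $|k|\le\frac12$. Outside this region the new low-momentum covariance is zero, so Eq. (B2) forces $S=0$ there as well. The smoothed low-momentum fields are supported in $|k|\le\frac12$, where $h=d=0$. The transported operator is thus zero, which proves $T_{V'}E_{s,\nu}=0$ and Eq. (15).

## Appendix C: Second-order coefficients

Start from $\mathcal L_\lambda$, iterate $j$ times, and keep terms of second order in $\lambda$. Since $y$ contracts, the local coupling changes by $j\,b^{(2)}(\lambda)+O(|\lambda|^2)$, uniformly in $j$. Likewise the sum of the $z$ values is $j\,z^{(2)}(\lambda)+O(|\lambda|^2)$.

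At this order $q$ does not feed back into the flow. The same quantities are therefore given by a single integration with the covariance $C=[\chi(k)-\chi(\ell^jk)]/D$.

Bubbles with both lines on one branch vanish by angular integration. For opposite branches,

$$
\int\frac{d^2k}{(2\pi)^2}C_+(k)C_-(-k)=-\int\frac{d^2k}{(2\pi)^2}C_+(k)C_-(k)=B,\qquad B=\frac{j\ln\ell}{2\pi}+O(1).
$$

For the vertex $g_2-g_1\mathsf P$, the ladder graph contributes $-B(g_2^2+g_1^2-2g_1g_2\mathsf P)$. The crossed graph contributes $B(g_2^2-2g_1g_2\mathsf P+Ng_1^2\mathsf P)$. Their sum gives

$$\delta g_1=-NBg_1^2,\qquad\delta g_2=-Bg_1^2,\qquad\delta g_4=0.$$

These are the familiar one-loop equations [3,18], and they yield the coefficient in Eq. (18).

For $g_1=0$, the two-leg kernel of a right mover contains $-Ng_2^2\,C_+(x)C_-(x)^2$. In the range $1\ll|x|\ll\ell^j$ we have $C_\omega(x)\simeq1/[2\pi(x_0+i\omega x_1)]$, and the two ends of this range contribute only $O(1)$. The coefficient of $-ik_0$ is therefore

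$$
\frac{Ng_2^2}{(2\pi)^3}\int_{1<|x|<\ell^j}\frac{x_0^2}{|x|^4}\,d^2x+O(g_2^2)=\frac{Ng_2^2}{8\pi^2}\,j\ln\ell+O(g_2^2).
$$

The $g_4^2$ term has zero angular average. This proves Eq. (19).
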